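\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\setlist{itemsep=0ex,topsep=0ex,parsep=0.4ex}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ex}{{\rm ex}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\title{Short Proofs of Bounds on the Hypercube Tur\'an Density of $C_{10}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_n$ be the hypercube of dimension $n$. Write $\ex(Q_n,H)$ for the largest size of a subgraph of $Q_n$ that avoids a graph $H$, and $\pi_\square(H)$ for the limit of $\ex(Q_n,H)/|E(Q_n)|$. Peji\'c recently showed that $\pi_\square(C_{10})\leq\pi_\square(C_6)$ and that $\ex(Q_n,C_{10})>|E(Q_n)|/8$ for all $n\geq2$. We give short, self-contained proofs of both theorems. The first needs no count of $6$-cycles, and in the second one inner product identity replaces the classification of $10$-cycles and the determinant computations. By a separate elementary argument, we also improve the computer-assisted upper bound $0.36577$, so that
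\[
    \frac18\leq\pi_\square(C_{10})\leq\frac14<\pi_\square(C_6).
\]
\end{abstract}

\section{Introduction}

The vertices of the hypercube $Q_n$ are the subsets of $[n]=\{1,\ldots,n\}$, and its edges join $X$ to $X\cup\{j\}$ for $j\notin X$. We call $j$ the \emph{direction} of this edge. We write $e(G)$ for the number of edges of a graph $G$, and call $G$ \emph{$H$-free} if none of its subgraphs is isomorphic to $H$. The largest value of $e(G)$ over the $H$-free graphs $G\subseteq Q_n$ is denoted by $\ex(Q_n,H)$. Averaging over subcubes shows that $\ex(Q_n,H)/e(Q_n)$ does not increase with $n$. Its limit $\pi_\square(H)$ is the \emph{hypercube Tur\'an density} of $H$.

The most studied case is that of even cycles. Alternate edge layers give $\pi_\square(C_4)\geq1/2$. For $C_6$, a colouring of Conder~\cite{conder} gives $\pi_\square(C_6)\geq1/3$, and a flag algebra computation of Baber~\cite{baber} gives $\pi_\square(C_6)\leq0.36577$. The density is zero for $C_8$ and for all even cycles of length at least $12$, by results of Chung~\cite{chung} and of F\"uredi and \"Ozkahya~\cite{FO}, see also Conlon~\cite{conlon}. Grebennikov and Marciano~\cite{GM} showed that it is positive for $C_{10}$, adapting a linear-algebraic construction of Ellis, Ivan, and Leader~\cite{EIL}. The best previous bounds that we know of, $1/8\leq\pi_\square(C_{10})\leq0.36577$, come from Baber's result and the following two theorems.

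\begin{theorem}[Peji\'c~\cite{pejic}]\label{main}
We have $\pi_\square(C_{10})\leq\pi_\square(C_6)$.
\end{theorem}

\begin{theorem}[Peji\'c~\cite{pejic}]\label{main2}
If $n\geq2$, then $\ex(Q_n,C_{10})>e(Q_n)/8$.
\end{theorem}

The purpose of this note is to simplify their proofs. For Theorem~\ref{main}, the argument in~\cite{pejic} applies the Erd\H{o}s--Ko--Rado theorem, lists the $6$-cycles through an edge of $Q_3$, and then counts $6$-cycles and the subcubes containing them. We keep its opening observation, that two $6$-cycles can be glued to a $10$-cycle, and replace the rest by one deletion step.

For Theorem~\ref{main2}, we use Peji\'c's construction over $\F_3$. The main work in~\cite{pejic} is to show that it is $C_{10}$-free. This is done by passing to a quotient space, quoting the classification of the $10$-cycles in a layer into five types by Axenovich, Martin, and Winter~\cite{AMW}, and excluding these types with determinants and changes of basis. We instead attach a vector to each vertex so that vectors on opposite sides of the layer have inner product one. Two instances of this identity then exclude all $10$-cycles in a few lines. The density calculation also becomes shorter: it amounts to counting two of the eight nonzero elements of $\F_3^2$.

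Finally, the numerical upper bound can be obtained, and improved, without a computer. The next result appears to be new, and it is not used in the other two proofs.

\begin{theorem}\label{main3}
We have $\ex(Q_n,C_{10})\leq(1/4+O(1/n))\,e(Q_n)$.
\end{theorem}

Together with Conder's bound, this gives $\pi_\square(C_{10})\leq1/4<1/3\leq\pi_\square(C_6)$. In particular, the two densities are different, which answers a question from~\cite{pejic}.

\section{Proof of Theorem~\ref{main}}

Fix a $C_{10}$-free graph $H\subseteq Q_n$. For each edge $f$ that lies on a $6$-cycle of $H$, choose one such cycle $C_f$, and let $S_f$ be the set of directions of $C_f$ other than that of $f$. For the remaining edges, put $S_f=\varnothing$. A cycle uses each of its directions at least twice, so $|S_f|\leq2$. The following is the observation behind~\cite[Claim~2.1]{pejic}.

\begin{claim}\label{claim: hit}
Every $6$-cycle $C$ of $H$ through an edge $f$ uses a direction in $S_f$.

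If not, then the direction of $f$ is the only one shared by $C$ and $C_f$. A common vertex of the two cycles can differ from an endpoint of $f$ only in this direction, so it is itself an endpoint of $f$. Thus $(C\cup C_f)-f$ is a $10$-cycle in $H$. This contradiction proves Claim~\ref{claim: hit}.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $3\leq m\leq n$, and let $Q$ be a uniformly random $m$-dimensional subcube of $Q_n$. Keep an edge $f$ of $H\cap Q$ if $Q$ uses no direction in $S_f$. By Claim~\ref{claim: hit}, the kept edges form a $C_6$-free subgraph of $Q$.

A given edge $f$ of $H$ lies in $Q$ with probability $e(Q_m)/e(Q_n)$. Conditional on this, $Q$ uses each direction in $S_f$ with probability $(m-1)/(n-1)$. Taking the expected number of kept edges, we obtain
\[
    \frac{\ex(Q_m,C_6)}{e(Q_m)}\geq\left(1-\frac{2(m-1)}{n-1}\right)\frac{e(H)}{e(Q_n)}.
\]
Now take $H$ extremal, let $n\to\infty$, and then let $m\to\infty$.
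\end{proof}

\section{Proof of Theorem~\ref{main2}}

For $r\in[n]$, the \emph{edge layer} $L_r(n)$ is the subgraph of $Q_n$ between the sets of size $r-1$, its \emph{lower} vertices, and the sets of size $r$, its \emph{upper} vertices. As in~\cite{GM,pejic}, we treat one layer at a time.

\begin{proposition}\label{proposition: layer}
Every edge layer $L_r(n)$ has a $C_{10}$-free subgraph with at least $e(L_r(n))/4$ edges.
\end{proposition}

Let $D(u)$ be the set of directions of the edges of the layer at $u$. That is, $D(X)=[n]\setminus X$ for a lower vertex $X$, and $D(Y)=Y$ for an upper vertex $Y$. We write $x(j)$ for the $j$-th coordinate of a vector $x$, and $x\cdot y=\sum_jx(j)y(j)$.

\begin{lemma}\label{lemma: vectors}
Let $F\subseteq L_r(n)$, and suppose that each vertex $u$ of $F$ has a vector $x_u\in\F_3^n$ such that
\begin{enumerate}[(a)]
    \item $x_u(j)=0$ if $j\notin D(u)$;
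    \item $x_u(j)=1$ if $F$ has an edge of direction $j$ at $u$;
    \item $x_X\cdot x_Y=1$ for every lower vertex $X$ and upper vertex $Y$ of $F$, adjacent or not.
\end{enumerate}
Then $F$ is $C_{10}$-free.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma: vectors}]
Suppose that $u_0u_1\ldots u_9$ is a cycle in $F$, with indices modulo ten. Let $d_i$ be the direction of $u_iu_{i+1}$ and write $x_i=x_{u_i}$. By (b), $x_i(d_{i-1})=x_i(d_i)=1$.

The steps of the cycle alternately add and remove an element. Successive occurrences of a direction are therefore an odd number of steps apart, and this number is at least three because the cycle does not backtrack. A direction occurs an even number of times, and four occurrences would need twelve steps. Hence each $d_i$ is repeated exactly once, as $d_{i+3}$, $d_{i+5}$, or $d_{i+7}$.

For $k\in\{1,3,5\}$, the set $D(u_i)\cap D(u_{i+k})$ is the upper of these two vertices minus the lower one. On the way from $u_i$ to $u_{i+k}$, its elements must be added if $u_i$ is lower, and removed if $u_i$ is upper. In both cases they are among $d_i,d_{i+2},\ldots,d_{i+k-1}$. So for $k=3$ and $k=5$, condition (c) reads
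\begin{align}
    x_{i+3}(d_i)+x_i(d_{i+2})&=1,\label{eq: three}\\
    x_{i+5}(d_i)+x_i(d_{i+2})\,x_{i+5}(d_{i+2})+x_i(d_{i+4})&=1.\label{eq: five}
\end{align}
After shifting the indices, we are in one of two cases.

\textbf{Case 1.} $d_i=d_{i+5}$ for all $i$.

Put $h_i=x_i(d_{i+2})$. Then \eqref{eq: three} and \eqref{eq: five} become $h_i+h_{i+3}=1$ and $h_ih_{i+5}=-1$. Over $\F_3$, the second equation shows that no $h_i$ is zero and that some $h_i$ equals one. For this $i$, the first equation gives $h_{i+3}=0$, a contradiction.

\textbf{Case 2.} $d_0=d_3$.

Here $x_1(d_3)=x_3(d_0)=1$. Subtracting \eqref{eq: three} at $i=3$ from \eqref{eq: five} at $i=1$, and \eqref{eq: three} at $i=8$ from \eqref{eq: five} at $i=8$, gives
\begin{equation}\label{eq: pair}
    x_6(d_1)=x_3(d_5)-x_1(d_5)
    \qquad\text{and}\qquad
    x_8(d_2)=x_1(d_8)-x_3(d_8).
\end{equation}
The direction $d_5$ is repeated as $d_2$ or as $d_8$.

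If $d_5=d_2$, then $d_8$ can only be repeated as $d_1$, and then $d_6$ only as $d_9$. So \eqref{eq: three} at $i=6$ gives $x_6(d_1)=x_6(d_8)=0$. Also $x_3(d_2)=1$, while $x_1(d_2)=0$ because $D(u_1)\cap D(u_2)=\{d_1\}$. The first equation in \eqref{eq: pair} now says that $0=1$.

If $d_5=d_8$, we use \eqref{eq: three} at $i=1$ and $i=0$ to get $x_4(d_1)=x_0(d_2)=0$. Hence $d_1\neq d_4$ and $d_2\neq d_9$, which leaves $d_1=d_6$ and $d_2=d_7$. Both left-hand sides in \eqref{eq: pair} are then one, and adding the two equations gives $2=0$, which is false in $\F_3$.
\end{proof}

The graphs $F_v$ below, and the idea of giving each vertex to the first of them that selects it, are from~\cite{pejic}. We use one random ordering in place of independent rounds, as in min-wise sampling~\cite{broder}. Condition (c) will be an instance of the familiar orthogonality between the row space and the kernel of a matrix.

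\begin{proof}[Proof of Proposition~\ref{proposition: layer}]
Let $v=(v_0,v_1,\ldots,v_n)$ be a tuple of vectors in $\F_3^r$. It \emph{selects} a lower vertex $X$ if $(v_i)_{i\in X\cup\{0\}}$ is a basis. In this case, put $x_X(i)=\varphi_X(v_i)$ for $i\in[n]$, where $\varphi_X$ is the linear form with $\varphi_X(v_0)=1$ and $\varphi_X(v_i)=0$ for $i\in X$. The tuple selects an upper vertex $Y$ if $(v_i)_{i\in Y}$ is a basis. In this case, let $x_Y\in\F_3^n$ be the vector supported in $Y$ with
\[
    v_0=\sum_{i\in[n]}x_Y(i)\,v_i.
\]
These vectors satisfy (a), and applying $\varphi_X$ to the last equation gives (c). Let $F_v$ be the graph on the selected vertices in which $X$ is joined to $Y=X\cup\{j\}$ if $x_X(j)=1$. For such an edge, $x_Y(j)=x_X\cdot x_Y=1$, so (b) holds too. By Lemma~\ref{lemma: vectors}, $F_v$ is $C_{10}$-free.

Order all tuples uniformly at random. Put an edge $XY$ of the layer into $H$ if it belongs to $F_v$, where $v$ is the first tuple that selects $X$ or $Y$. When this happens, $v$ selects both endpoints, and so it is the first tuple to select each of them. Edges of $H$ with a common vertex therefore come from the same tuple. Thus every cycle of $H$ lies in a single $F_v$, and $H$ is $C_{10}$-free.

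Fix an edge $XY$ with $Y=X\cup\{j\}$. The first tuple selecting $X$ or $Y$ is uniformly distributed among all tuples that do so. In each of these, the vectors $(v_i)_{i\in X}$ are independent. Fix these vectors and a linear form $\psi$ whose kernel is their span. As the other vectors vary, $(s,t)=(\psi(v_0),\psi(v_j))$ takes all values in $\F_3^2$ equally often. Now $X$ is selected exactly when $s\neq0$, in which case $\varphi_X=\psi/s$, and $Y$ is selected exactly when $t\neq0$. So $XY$ belongs to $F_v$ exactly when $s=t\neq0$. This holds for two of the eight nonzero pairs, and hence $\E[e(H)]=e(L_r(n))/4$. Some ordering gives at least this many edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The layers $L_r(n)$ with $r$ odd are vertex-disjoint. As $e(L_r(n))=n\binom{n-1}{r-1}$ and $n\geq2$, they contain half of the edges of $Q_n$. Take the whole of $L_1(n)$, which is a star, and the subgraph from Proposition~\ref{proposition: layer} in each of the other odd layers. The union is $C_{10}$-free and has at least $e(Q_n)/8+3n/4$ edges.
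\end{proof}

\section{Proof of Theorem~\ref{main3}}

Let $H\subseteq Q_n$ be $C_{10}$-free with $e(H)=\alpha e(Q_n)$, where we may assume that $\alpha\geq1/4$. Let $G$ be a subgraph of $H$ of largest average degree, and let $N=|V(G)|$. The average degree of $G$ is at least $\alpha n$. Deleting a vertex cannot raise it, so all degrees in $G$ are at least $\alpha n/2\geq n/8$. We first show that two kinds of walks are rare. Paths of the first kind are among those called $C_6^-$ in~\cite{AMW}.

\begin{claim}\label{claim: walks}
In $G$, there are $O(n^2N)$ walks with a direction sequence of the form $(a,b,c,a,b)$, and $O(n^3N)$ with one of the form $(j,a,b,c,j)$.

Fix the initial vertex $u$. The sequences in which two different letters take the same value are within the stated bounds, and all other sequences give paths. For the first form, fix $c$, which determines the last vertex. Every inner vertex differs from $u$ in $a$ or $b$, and nowhere outside $\{a,b,c\}$. Two paths with disjoint pairs $\{a,b\}$ would therefore form a $10$-cycle. So all pairs that occur meet any one of them, leaving at most $4n$ choices of $(a,b)$. For the second form, fix $a,b,c$. Every inner vertex differs from $u$ in $j$, and nowhere outside $\{j,a,b,c\}$, so two values of $j$ would give a $10$-cycle. Claim~\ref{claim: walks} follows.
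\end{claim}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $u_0,u_1,\ldots$ be the simple random walk on $G$, with $u_0$ chosen with probability proportional to its degree. This walk is stationary and reversible, and it begins with any given walk of length $k\geq1$ with probability at most $(8/n)^k/N$. Let $d_i$ be the direction of $u_iu_{i+1}$, let $\Gamma(u)$ be the set of directions of the edges of $G$ at $u$, and put $p_k=\Pr(d_k\in\Gamma(u_0))$.

If $d_3\in\Gamma(u_0)$, then $u_0\ldots u_4$ extends backwards to a walk with directions $(d_3,d_0,d_1,d_2,d_3)$. By reversibility, each of the events $d_2\in\Gamma(u_0)$ and $d_0\in\Gamma(u_3)$ has probability $p_2$. If both occur, then $u_0\ldots u_3$ extends at both ends to a walk with directions $(d_2,d_0,d_1,d_2,d_0)$. Hence Claim~\ref{claim: walks} gives
\[
    p_3=O(1/n)\qquad\text{and}\qquad 2p_2\leq1+O(1/n).
\]

Let $\xi_u\in\mathbb{R}^n$ be the indicator vector of $\Gamma(u)$ divided by $\sqrt{\deg u}$, and let $\eta_u$ be the average of $\xi_w$ over the neighbours $w$ of $u$. By reversibility and the AM--GM inequality,
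\[
    p_k=\E\left[\frac{|\Gamma(u_0)\cap\Gamma(u_k)|}{\deg u_k}\right]
    =\E\left[\frac{|\Gamma(u_0)\cap\Gamma(u_k)|}{2}\left(\frac1{\deg u_0}+\frac1{\deg u_k}\right)\right]
    \geq\E[\xi_{u_0}\cdot\xi_{u_k}].
\]
For $k\geq2$, given $u_1,\ldots,u_{k-1}$, the vertices $u_0$ and $u_k$ are independent uniform neighbours of $u_1$ and $u_{k-1}$. Thus $p_k\geq\E[\eta_{u_1}\cdot\eta_{u_{k-1}}]$, and so
\[
    \E\|\eta_{u_1}+\eta_{u_2}\|^2\leq2p_2+2p_3\leq1+O(1/n).
\]
On the other hand, the coordinates of $\eta_{u_1}+\eta_{u_2}$ have expected sum
\[
    2\,\E\sqrt{\deg u_0}=\frac{2\sum_u(\deg u)^{3/2}}{\sum_u\deg u}\geq2\sqrt{\alpha n},
\]
by the convexity of $t^{3/2}$. As there are $n$ coordinates, the Cauchy--Schwarz inequality yields $\E\|\eta_{u_1}+\eta_{u_2}\|^2\geq4\alpha$. Therefore $\alpha\leq1/4+O(1/n)$.
\end{proof}

\section{Concluding Remarks}

\paragraph{The bound in a single layer.}
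The proportion in~\cite[Proposition~3.1]{pejic} is $1/(4-3^{1-r})$, slightly more than $1/4$. Our proof gives this value if we order only the tuples with $v_0\neq0$. Of the $8\cdot9^{r-1}$ pairs $(v_0,v_j)$ with $(s,t)\neq(0,0)$, this discards $2\cdot3^{r-1}$, and it keeps all $2\cdot9^{r-1}$ pairs with $s=t\neq0$.

\paragraph{Shorter cycles.}
Peji\'c remarks that the construction avoids $C_4$ and $C_6$ as well. This is also visible from Lemma~\ref{lemma: vectors} and its proof. A layer has no $4$-cycle, and a $6$-cycle in a layer has $d_i=d_{i+3}$ for all $i$, so \eqref{eq: three} would read $1+1=1$.

\paragraph{Open Questions.}
Peji\'c's question of whether the lower bound $1/8$ is sharp remains open. Our proof of Theorem~\ref{main3} uses only the $10$-cycles that appear in Claim~\ref{claim: walks}. Can the others be used to show that $\pi_\square(C_{10})<1/4$?

\end{document}
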